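\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{Unwrapping collapsed solutions to the Ricci flow on 3-manifolds with almost nonnegative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We shall give a short proof of the theorem of Chow, Glickenstein and Lu \cite{CGL} on collapsing sequences of 3-dimensional Ricci flows with almost nonnegative sectional curvatures and unbounded diameters. Their theorem says that the limit space is either a half-line or a positively curved 2-orbifold which is covered by the plane and has at most one cone or corner point. It attaches to the limit space a positively curved Ricci flow on the plane, the \emph{virtual limit}. For Hamilton's dilations of a Type IIb singularity this flow is the cigar soliton.

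The proof in \cite{CGL} goes from local to global. It uses Fukaya's theorem \cite{F} that the limiting local groups are nilpotent Lie group germs, lists eight local models, analyzes the resulting orbifolds, and glues warped products. We remove the collapse first. The soul construction of Cheeger and Gromoll gives a closed submanifold, with a tubular neighborhood of definite width, in each manifold of the sequence. A volume count shows that it is a short circle. Large neighborhoods of the circle are solid tori, and their universal covers do not collapse. The ordinary compactness theorem then applies. The limit of the covers is a product $\Sigma\times\mathbb{R}$, the surface $\Sigma$ is the virtual limit, and the limit space is the quotient by a closed subgroup of $SO(2)\times\mathbb{R}$.

This one argument treats limits of dimension 1 and 2 together. It uses no structure theory of collapse, no orbifold theory and no gluing, and the strong maximum principle is needed only for the scalar curvature. The result, Theorem \ref{main}, is also somewhat sharper than the original. It obtains the virtual limit from covers of exhaustions, as was expected in \cite[\S1]{CGL}. It does not assume that the origins are split-like, and it excludes reflection and dihedral points. The Type IIb application is Theorem \ref{cigar}.

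The local covers in \S\ref{local} are the elementary first step of \cite{F} and \cite{Gl}. They were organized into megafolds by Petrunin and Tuschmann \cite{PT} and into Riemannian groupoids by Lott \cite{L1}. The closest later work we know is \cite[\S3]{L2}, where Lott finds short noncontractible loops in collapsed 3-manifolds, and notes the absence of reflection points, by means of the theory of Cheeger, Fukaya and Gromov \cite{CFG}. Souls of rescaled limits are used to recognize solid tori in \cite{SY} and \cite{KL2}, and a soul construction transverse to a foliation appears in \cite[Lemma 4.1]{FGLT}, following Boltner. Noncollapsed local covers are central to the work of Bamler \cite{B}, who rules out Type IIb singularities on closed 3-manifolds. We do not use the theorems of these papers, apart from the convergence of pulled-back metrics in \cite{Gl}.

Below, GH stands for Gromov-Hausdorff and RF for Ricci flow.

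\section{The sequences under consideration}

\subsection{The hypotheses}

Let $(M_i^3,g_i(t),O_i)$, $t\in(\alpha,\omega)$, $\alpha<0<\omega$, be complete, connected, oriented, pointed solutions to the RF. It is enough that each compact subinterval lie in the domain of $g_i$ for large $i$. When no time is indicated, metric notions refer to $t=0$. The scalar curvature is denoted by $R$.

\begin{definition}
\label{hyp}We call this a \textbf{collapsing ANSC sequence} if

(i) for each $\rho<\infty$ and each compact $J\subset(\alpha,\omega)$, the curvature $Rm_i$ and each of its covariant derivatives are bounded on $B(O_i,\rho)\times J$, uniformly in $i$;

(ii) on each such set the sectional curvatures are at least $-\delta_i$, where $\delta_i\to0$;

(iii) $|Rm_i|(O_i,0)\geq c>0$, $\operatorname{inj}(O_i)\to0$, and $\operatorname{diam}M_i\to\infty$.
\end{definition}

To compare limits taken at different times, one needs the time slices to have the same bounded sets.

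\begin{definition}
A time $t$ is \textbf{admissible} if for every $\rho$ there is $\rho'$ such that $B_{g_i(t)}(O_i,\rho)\subset B_{g_i(0)}(O_i,\rho')$ for all large $i$. We write $I$ for the set of admissible times.
\end{definition}

By (ii), if $s<t$ then $g_i(s)\geq(1-o(1))g_i(t)$ on each $B(O_i,\rho')$. Hence $I$ is an interval containing $(\alpha,0]$. If each $g_i(t)$ is bi-Lipschitz to $g_i(0)$ uniformly in $i$, and in particular if the bound for $|Rm_i|$ in (i) is independent of $\rho$, then $I=(\alpha,\omega)$. This is the setting in which the limits of \cite{CGL} are formed: \cite[\S4.1]{CGL} uses the uniform bi-Lipschitz equivalence and appeals to \cite{Gl}, where the curvature bounds are global. We keep the local bounds of (i) and prove the theorem on $I$. We claim nothing at other times; local bounds do not in general make a limit flow complete there \cite{T}.

We pass to subsequences without changing notation.

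\subsection{Facts from comparison geometry}

We shall use four classical results.

\textbf{C1} (\cite[Theorem 4.3]{CGT} with volume comparison). If $B(x,4\rho)$ is relatively compact and has $|Rm|\leq C$, and $\operatorname{vol}B(x,\rho)\geq v>0$, then $\operatorname{inj}(x)$ has a positive lower bound depending only on $C,\rho,v$ and the dimension.

\textbf{C2} (\cite[Theorems 1.6 and 1.10]{CG}). A closed, connected, locally convex set $F$ is a manifold with totally geodesic interior and with boundary $\partial F$, possibly empty or nonsmooth. If the sectional curvature is nonnegative, then $d(\cdot,\partial F)$ is concave along geodesics in $F$. The first assertion is local, and the second is proved by Rauch comparison near a shortest segment to $\partial F$. So in an incomplete manifold the second holds near any $w\in F$ such that some relatively compact ball about $w$ meets $\partial F$.

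\textbf{C3} (the Grove-Shiohama isotopy lemma, see \cite[\S1]{Gr}). Let $S$ be a compact submanifold without boundary of a complete manifold. A point $x\notin S$ is \emph{critical} if $0$ is a convex combination of initial vectors of shortest geodesics from $x$ to $S$. If there is no critical point with $0<d(S,x)\leq\rho$, then $\{d(S,\cdot)<\rho\}$ is diffeomorphic to the normal bundle of $S$, with $S$ as the zero section.

\textbf{C4} (\cite[Corollary 6.2]{CG}). A complete manifold of nonnegative sectional curvature is a product $\Sigma\times\mathbb{R}^m$ with $\operatorname{Isom}(\Sigma)$ compact, and its isometry group is $\operatorname{Isom}(\Sigma)\times\operatorname{Isom}(\mathbb{R}^m)$.

\section{Review of the local covers\label{local}}

Fix a collapsing ANSC sequence. By Gromov's compactness theorem we may assume that $(M_i,g_i(0),O_i)$ converges to a proper length space $(X,O)$. It is noncompact because the diameters tend to infinity.

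Cover $X$ by countably many balls $B(x^j,r_j)$ and choose $x_i^j\in M_i$ converging to $x^j$. We take $r_j$ so small that the exponential map at $x_i^j$ is an immersion on the ball of radius $2r_j$ for all $i$. Let $W$ be the disjoint union of Euclidean 3-balls of radii $r_j$. After a choice of orthonormal frames, the exponential maps define local diffeomorphisms $e_i:W\to M_i$. The curvature bounds control all derivatives of the metrics in these coordinates (see \cite{H2} or \cite{Gl}). By the Arzel\`a-Ascoli theorem we may assume that $e_i^{\ast}g_i(t)$ converges smoothly to a solution to the RF on $W$ with nonnegative sectional curvature, and that $e_i$ converges to a map
\[
\pi:W\to X
\]
which is onto and does not increase lengths.

\begin{definition}
A \textbf{trace} is a curve $c$ in $X$ which is locally the image under $\pi$ of a unit speed geodesic. A unit vector $v\in T_wW$ is an \textbf{initial vector} of $c$ if $c(s)=\pi(\exp_wsv)$ for small $s\geq0$.
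\end{definition}

\begin{lemma}
\label{charts}(i) If $B(w,r)$ is relatively compact in $W$, then $\pi(B(w,r))=B(\pi(w),r)$. In particular $\pi$ is open.

(ii) If $\pi(w)=\pi(w')$, there is an isometry $\tau$ between neighborhoods of $w$ and $w'$ with $\tau(w)=w'$ and $\pi\circ\tau=\pi$.

(iii) Limits of unit speed geodesics of $M_i$ are traces, and so are unit speed minimizing curves of $X$.

(iv) For $y\in X$ and any trace $c$, the function $d(y,c(s))^2-s^2$ is concave.

(v) $R>0$ on $W$ at time $0$.
\end{lemma}

\begin{proof}
If $B(w,r)$ is relatively compact and $r'<r$, then for large $i$ every curve of length at most $r'$ starting at $e_i(w)$ lifts to a curve starting at $w$. This gives (i) and the first part of (iii). It also shows that
\begin{equation}
x_i\to\pi(w)\quad\text{implies}\quad x_i=e_i(w_i)\text{ for some }w_i\to w.\label{lift}
\end{equation}

For (ii), choose $w_i'\to w'$ with $e_i(w_i')=e_i(w)$. Project the short geodesics from $w$ to $M_i$ and lift them from $w_i'$. This defines local isometries $\tau_i$ of $e_i^{\ast}g_i(0)$ on a fixed ball, with $e_i\circ\tau_i=e_i$. Take a limit.

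A short minimizing curve in $X$ has a 1-Lipschitz lift: use (i) to lift the points of a fine subdivision one after another, and take a limit. The lift is minimizing because $\pi$ does not increase lengths. This completes (iii).

If $y_i\to y$, Hessian comparison gives $\nabla^2d(y_i,\cdot)^2\leq(2+o(1))g_i(0)$ in the support sense on bounded sets. A trace is locally a limit of geodesics of $M_i$, so (iv) follows.

Finally, $R\geq0$ and $\partial_tR\geq\Delta R$ on $W$. By the strong maximum principle the zero set of $R(\cdot,0)$ is open and closed. By (i) and (ii) it is the preimage of an open and closed subset of $X$. That subset omits $O$, by (\ref{lift}) and Definition \ref{hyp}(iii), so it is empty.
\end{proof}

\section{Finding the solid tori}

Everything in this section takes place at time $0$.

\subsection{A soul in the limit space}

We adapt the construction of \cite{CG}, with traces in place of geodesics. A function on a subset of $X$ is called convex if it is convex along all traces in that subset.

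\begin{definition}
A nonempty compact set $C\subset X$ is \textbf{good} if

(a) every trace with endpoints in $C$ lies in $C$, and

(b) for $w\notin\pi^{-1}(C)$, the vector $0\in T_wW$ is not a convex combination of initial vectors of traces which end in $C$.
\end{definition}

\begin{lemma}
\label{minset}Let $C$ be a good set or $X$ itself, and let $f:C\to\mathbb{R}$ be Lipschitz and convex. If the set $D$ of minimum points of $f$ is nonempty and compact, then $D$ is good.
\end{lemma}

\begin{proof}
Property (a) is clear, and (b) needs checking only when $\pi(w)\in C\setminus D$. Suppose that a convex combination $\sum\lambda_jv_j$ vanishes, where the $v_j\in T_wW$ are initial vectors of traces ending in $D$. By convexity there is $\kappa>0$ such that, for small $s>0$, all the points $\exp_w(sv_j)$ lie in
\[
Z_s=\{z\in\pi^{-1}(C):f(\pi(z))\leq f(\pi(w))-\kappa s\}.
\]
This set contains the geodesics joining its points. In normal coordinates at $w$, geodesics in $B(w,2s)$ differ from straight segments by $O(s^2)$. Hence $Z_s$ contains a point within $O(s^2)$ of $\exp_w(s\sum\lambda_jv_j)=w$. This is impossible for small $s$, since $f$ is Lipschitz.
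\end{proof}

For a ray $\sigma$ from $O$ define
\[
b_\sigma(x)=\lim_{L\to\infty}\bigl(L-d(x,\sigma(L))\bigr)=\lim_{L\to\infty}\frac{L^2-d(x,\sigma(L))^2}{2L},
\]
and put $b=\sup_\sigma b_\sigma$. The function $b$ is 1-Lipschitz, and it is convex by Lemma \ref{charts}(iv). Moreover
\begin{equation}
\max\{b(y):d(x,y)\leq r\}=b(x)+r.\label{ascent}
\end{equation}
Indeed, moving from $x$ toward $\sigma(L)$ proves this for each $b_\sigma$, and we may then take the supremum. The set $\{b\leq0\}$ contains $O$. It is compact, for otherwise it would contain a ray $\sigma$ from $O$, whereas $b(\sigma(s))=s$. By Lemma \ref{minset} the minimum set of $b$ is good.

The intersection of a chain of good sets is good. So by Zorn's lemma the minimum set of $b$ contains a minimal good set $S$. It is connected by (a).

\begin{proposition}
\label{soul}The set $F=\pi^{-1}(S)$ is a totally geodesic submanifold of $W$ without boundary, of constant dimension $k\leq2$. If $k=2$, its Gauss curvature is positive.
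\end{proposition}

\begin{proof}
The set $F$ is closed and contains all geodesics joining its points, so C2 applies to its components. By Lemma \ref{charts}(i), (ii) and the connectedness of $S$, they have a common dimension $k$, and $\partial F=\pi^{-1}(S')$ for a closed proper subset $S'$ of $S$. The function $b\circ\pi$ is constant on $F$ and has no local maximum by (\ref{ascent}). Hence $k\leq2$.

Suppose that $S'\neq\varnothing$. By compactness there is $r>0$ such that each point of $S$ has a preimage $w$ with $B(w,3r)$ relatively compact. Put $\psi=\min\{r,d(\cdot,S')\}$ on $S$. Near these points $w$, Lemma \ref{charts}(i) gives $\psi\circ\pi=\min\{r,d(\cdot,\partial F)\}$. So $-\psi$ is convex, by C2 and Lemma \ref{charts}(ii). Its minimum set is good and omits $S'$, contradicting the minimality of $S$. Thus $\partial F=\varnothing$.

Now let $k=2$ and $w\in F$. By (\ref{ascent}) and Lemma \ref{charts}(i) there is a short unit speed geodesic $\eta:[0,\ell]\to W$ from $w$ with $b(\pi(\eta(\ell)))=\min b+\ell$. Since $b$ is 1-Lipschitz, $\eta$ realizes the distance from $\eta(\ell)$ to $F$, so it is normal to $F$. Extend a unit vector $v\in T_wF$ to a parallel field along $\eta$, and let $L(s)$ be the length of the curve $\exp_{\eta}(sv)$. Then
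\[
L(s)\geq b\bigl(\pi(\exp_{\eta(\ell)}sv)\bigr)-\min b .
\]
The right side is convex in $s$, and equality holds at $s=0$. Therefore
\[
0\leq L''(0)=-\int_0^\ell\sec(v,\eta').
\]
So all planes at $w$ containing the normal to $F$ have zero curvature. The Gauss curvature of $F$ at $w$ is then $R/2$, which is positive by Lemma \ref{charts}(v).
\end{proof}

\subsection{Transferring the soul to the manifolds}

\begin{proposition}
\label{tori}There are $\varepsilon>0$, numbers $\rho_i\to\infty$, and for large $i$ embedded circles $S_i\subset M_i$ at bounded distance from $O_i$, such that

(i) the length and the geodesic curvature of $S_i$ tend to $0$;

(ii) the normal injectivity radius of $S_i$ is at least $\varepsilon$;

(iii) $U_i=\{d(S_i,\cdot)<\rho_i\}$ is an open solid torus with core $S_i$.
\end{proposition}

\begin{proof}
\textbf{Step 1}: Smooth the squared distance. Choose a compact set $Q\subset F$ with $\pi(Q)=S$, and put $Q_i=e_i(Q)$, so that $Q_i\to S$. Near $F$ the function
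\[
\phi=\tfrac12d(S,\pi(\cdot))^2
\]
equals $\frac12d(F,\cdot)^2$ by Lemma \ref{charts}(i), and so it is smooth there. Along $F$ its Hessian is the orthogonal projection onto the normal space. Choose a relatively compact neighborhood $V$ of $Q$ so small that, near $\overline V$, this description of $\phi$ holds and $\nabla^2\phi$ has $3-k$ eigenvalues above $3/4$ and $k$ eigenvalues below $1/4$.

Let $\chi$ be a smooth radial bump function of integral one. On $e_i(V)$ form the mollification of Greene and Wu \cite{GW},
\[
\phi_{i,\delta}(x)=\int_{T_xM_i}\tfrac12d(Q_i,\exp_x\delta v)^2\,\chi(v)\,dv .
\]
Mollification commutes with pulling back by $e_i$. For fixed small $\delta$ it is given near $\overline V$ by a smooth kernel, which converges smoothly as $i\to\infty$. So $\phi_{i,\delta}\circ e_i$ converges smoothly to the mollification of $\phi$, and this converges smoothly to $\phi$ as $\delta\to0$. Letting $\delta$ tend to $0$ slowly with $i$, we obtain functions $\phi_i$ on $e_i(V)$ with $\phi_i\circ e_i\to\phi$ uniformly on $V$, together with all derivatives.

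\textbf{Step 2}: Define $S_i$. We use a device from manifold fitting \cite{FMN}. Let $E_i$ be the bundle of rank $3-k$ over $e_i(V)$ spanned by the eigenvectors of $\nabla^2\phi_i$ with eigenvalue above $1/2$. Let $S_i$ be the zero set of the $E_i$-component of $\nabla\phi_i$.

The same construction applied to $\phi$ gives the section $\nabla\phi$ itself, because $\nabla^2\phi(\nabla\phi)=\nabla\phi$. This section vanishes exactly on $F$, and does so transversally. By the implicit function theorem $S_i$ is a $k$-dimensional submanifold, and in a fixed neighborhood of $Q$ the set $e_i^{-1}(S_i)$ is a single normal graph over $F$, converging smoothly to $F$. The Hausdorff distance from $S_i$ to $Q_i$ tends to $0$. By path lifting, $e_i(V)$ contains a neighborhood of $Q_i$ of fixed width, and points near $Q_i$ have preimages near $Q$. Hence $S_i$ is compact without boundary and its second fundamental form tends to $0$.

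Suppose that two geodesics of length less than $\varepsilon$ leave one point and meet $S_i$ orthogonally. Lift both from a single preimage near $Q$. The lifts meet the graph orthogonally, so they coincide if $\varepsilon$ is small, independently of $i$. For small $\varepsilon$ the curvature bounds also exclude focal points. This proves (ii). In particular distinct components of $S_i$ are at least $\varepsilon$ apart. Since $S_i$ converges to the connected set $S$, it is connected for large $i$.

\textbf{Step 3}: Count volume. The $\varepsilon$-tube about $S_i$ has volume at least $c\operatorname{vol}_k(S_i)$ for a fixed $c>0$. Since $\operatorname{inj}(O_i)\to0$, C1 gives $\operatorname{vol}B(O_i,\rho)\to0$ for every $\rho$. Thus $\operatorname{vol}_k(S_i)\to0$, which excludes $k=0$. If $k=2$, the Gauss curvature of $S_i$ lies in a fixed interval $(0,C]$ for large $i$, by Proposition \ref{soul}. The Gauss-Bonnet theorem then gives $\operatorname{vol}_2(S_i)\geq2\pi/C$, which is excluded as well. So $S_i$ is a circle and (i) holds.

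\textbf{Step 4}: Enlarge the tube. By (ii) there is no critical point with $0<d(S_i,\cdot)<\varepsilon$. Fix $\rho$, and suppose that for infinitely many $i$ there is a critical point $x_i$ with $\varepsilon\leq d(S_i,x_i)\leq\rho$. By Carath\'eodory's theorem, $0$ is a convex combination of the initial vectors of at most four shortest geodesics from $x_i$ to $S_i$. Along a subsequence $x_i\to\pi(w)\notin S$, and these geodesics converge to traces ending in $S$. Lift their initial vectors by (\ref{lift}) and pass to the limit. This contradicts property (b) of $S$.

So if $\rho_i\to\infty$ slowly enough, there is no critical point with $0<d(S_i,\cdot)\leq\rho_i$. Now (iii) follows from C3 and orientability.
\end{proof}

\section{Obtaining the virtual limit from the covers}

\subsection{The limit of the covers}

Let $\tilde U_i$ be the universal cover of $U_i$, with the lifted flow $\tilde g_i(t)$ and a lift $\tilde O_i$ of $O_i$. Its deck group is infinite cyclic; let $\gamma_i$ be a generator.

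\begin{proposition}
\label{covers}A subsequence of $(\tilde U_i,\tilde g_i(t),\tilde O_i)$ converges smoothly to a solution $(N,g(t),\tilde O)$ with nonnegative sectional curvature. The deck groups converge to a closed abelian group $G$ which preserves the orientation and every $g(t)$. Furthermore,

(i) for $t\in I$, the metric $g(t)$ is complete and $(M_i,g_i(t),O_i)$ converges to $(N,g(t))/G$ in the pointed GH topology;

(ii) there is $q\in N$ such that $\{d(q,\gamma q):\gamma\in G\}=[0,\infty)$.
\end{proposition}

\begin{proof}
Balls of fixed radius about $\tilde O_i$ are relatively compact for large $i$, and they inherit the curvature bounds. The preimage $\tilde S_i$ of $S_i$ is a curve of infinite length with an embedded $\varepsilon$-tube. Let $q_i$ be a point of $\tilde S_i$ nearest to $\tilde O_i$. The part of the tube over a unit arc through $q_i$ lies at bounded distance from $\tilde O_i$, and its volume is bounded below. By C1, $\operatorname{inj}(\tilde O_i)$ is bounded below.

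These are the hypotheses of Hamilton's compactness theorem \cite{H2} in its local form \cite[Appendix E]{KL1}. It gives a limit flow with $g(0)$ complete. By the Arzel\`a-Ascoli theorem, in the form of \cite[Proposition 3.6]{FY}, the deck groups subconverge to a closed group $G$ of isometries, and the distances between orbits converge. Commutativity and the preservation of the orientation and of the metrics pass to the limit.

Let $t\in I$. Curves from $O_i$ of bounded $g_i(t)$-length stay in a fixed ball $B(O_i,\rho')\subset U_i$, where $g_i(t)$ and $g_i(0)$ are uniformly equivalent. So these curves and their lifts have bounded length at time $0$. It follows that $g(t)$ is complete, and that on bounded sets the $g_i(t)$-distance in $M_i$ equals the distance between orbits in $\tilde U_i$. This proves (i).

We may assume that $q_i\to q$. Fix $\rho>0$. When $n$ increases by one, $d(q_i,\gamma_i^nq_i)$ changes by at most the length of $S_i$. For large $i$ it exceeds $\rho$ for some $n$, since a compact ball contains only finitely many points of an orbit. So some power of $\gamma_i$ moves $q_i$ by $\rho+o(1)$, and a limit of these powers proves (ii).
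\end{proof}

\subsection{The splitting and the limit group}

\begin{proposition}
\label{split}There is a decomposition $N=\Sigma\times\mathbb{R}$, with $\Sigma$ diffeomorphic to $\mathbb{R}^2$, such that
\[
g(t)=h(t)+du^2\qquad\text{for all }t\in I,
\]
where $h(t)$ is a complete solution to the RF with positive curvature. In a suitable global conformal coordinate $z$ on $\Sigma$ we have $G=\Gamma\times\Delta_a$ for some $a\in\mathbb{R}$. Here $\Gamma$ is $SO(2)$ or $\mathbb{Z}_p$, $p\geq1$, acting by rotations of $z$, and $\Delta_a$ is the group of screw motions
\[
(z,u)\mapsto(e^{\sqrt{-1}\,as}z,\,u+s),\qquad s\in\mathbb{R}.
\]
\end{proposition}

\begin{proof}
\textbf{Step 1}: Time zero. If $R$ vanishes somewhere at time $t_0$, the strong maximum principle shows that $g(t)$ is flat for all $t\leq t_0$. Since $g(0)$ is not flat at $\tilde O$, we have $R>0$ for $t\geq0$. The group $G$ has an unbounded orbit. So C4 gives $(N,g(0))=\Sigma\times\mathbb{R}$, where $\Sigma$ has positive curvature and compact isometry group.

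The image $H$ of $G$ in $\operatorname{Isom}(\mathbb{R})$ is closed, abelian and infinite. It contains a nontrivial translation, which commutes with no reflection, so $H$ consists of translations. An element of $G$ which moves $q$ by $\rho$ translates $\mathbb{R}$ by a distance $\sqrt{\rho^2-O(1)}=\rho+o(1)$ as $\rho\to\infty$. Every $\rho$ occurs, so $H$ is not discrete, and $H=\mathbb{R}$. Consequently $\Sigma$ maps onto $N/G=X$ and is noncompact. By Cohn-Vossen's theorem it is diffeomorphic to $\mathbb{R}^2$.

\textbf{Step 2}: The group. The surface $\Sigma$ is conformally the plane or the disk. A compact group of holomorphic automorphisms of either is conjugate to a group of rotations. So we may choose $z$ such that $G$ is a closed subgroup of $SO(2)\times\mathbb{R}$. As $G$ projects onto $\mathbb{R}$, its Lie algebra contains a vector $(a,1)$. Then $G=\Gamma\times\Delta_a$ with $\Gamma=G\cap SO(2)$.

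\textbf{Step 3}: The other times. If $R$ vanished somewhere at a time $t_0<0$, then $(N,g(t_0))$ would be Euclidean 3-space. A smooth complete RF starting from Euclidean 3-space is constant \cite[Corollary 1.2]{Ch}, so this cannot happen. Thus $R>0$ for all $t\in I$. By C4 and the noncompactness of $G$, each of these metrics $g(t)$ is the product of a line and a positively curved surface.

The kernel of the Ricci tensor $Rc$ is therefore spanned by a parallel unit field $\xi(t)$, which we choose smoothly in $t$ with $\xi(0)=\partial_u$. On such a product $\nabla Rc$ vanishes whenever one of its arguments is $\xi$. The variation of the connection is given by
\[
g((\partial_t\nabla)_Y\xi,Z)=-(\nabla_YRc)(\xi,Z)-(\nabla_\xi Rc)(Y,Z)+(\nabla_ZRc)(Y,\xi)=0 .
\]
Differentiating $\nabla\xi=0$ now shows that $\partial_t\xi$ is parallel, hence a multiple of $\xi$. Differentiating $g(\xi,\xi)=1$ shows that this multiple is zero. So $\partial_u$ is parallel for all $t\in I$, and $g(t)(\partial_u,\cdot)=du$ because $Rc(\partial_u,\cdot)=0$. Hence $g(t)=h(t)+du^2$.
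\end{proof}

\subsection{The 1-dimensional and 2-dimensional limits}

We can now read off the theorem.

\begin{theorem}
\label{main}Every collapsing ANSC sequence has a subsequence with the following properties, for all $t\in I$.

There are solid tori $U_i\subset M_i$, containing any given $B(O_i,\rho)$ for large $i$, whose universal covers converge smoothly to $(\Sigma\times\mathbb{R},h(t)+du^2)$. Here $\Sigma$ is diffeomorphic to $\mathbb{R}^2$ and $h(t)$ is a complete solution to the RF with positive curvature. It inherits any bound for $|Rm_i|$ which is independent of $\rho$.

The flow $(\Sigma,h(t))$ is the \textbf{virtual limit}: if $d(P_i,O_i)$ is bounded, then every subsequential limit of $\exp_{P_i}^{\ast}g_i(t)$ is, near the origin, isometric to an open subset of this product by a time-independent map.

The spaces $(M_i,g_i(t),O_i)$ converge in the pointed GH topology to nonnegatively curved Alexandrov spaces $(X,d(t),O)$, and one of the following holds.

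\begin{enumerate}
\item $X=\Sigma/SO(2)$ is a half-line, and $h(t)$ is rotationally symmetric.

\item $X=(\mathbb{R}^2,\hat h(t))/\mathbb{Z}_p$, where $\hat h(t)$ is smooth, complete and positively curved, and $\mathbb{Z}_p$ acts by rotations. Thus $X$ is a positively curved orbifold with universal cover $\mathbb{R}^2$ and with at most one singular point, which is a cone point. If the constant $a$ of Proposition \ref{split} is zero, then $\hat h(t)=h(t)$. If $a\neq0$, then $h(t)$ is rotationally symmetric, and in its geodesic polar coordinates at time $t$,
\[
h(t)=dr^2+f(r,t)^2d\theta^2,\qquad\hat h(t)=dr^2+\frac{f(r,t)^2}{1+a^2f(r,t)^2}\,d\theta^2 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The assertions about the covers are contained in Propositions \ref{tori}, \ref{covers} and \ref{split}. Given $P_i$, choose lifts $\tilde P_i$ at bounded distance from $\tilde O_i$. A subsequence converges to some $\tilde P\in N$, and
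\[
\exp_{P_i}^{\ast}g_i(t)=\exp_{\tilde P_i}^{\ast}\tilde g_i(t)\to\exp_{\tilde P}^{\ast}g(t).
\]
This identifies the virtual limit.

The GH limit is $(\Sigma\times\mathbb{R})/(\Gamma\times\Delta_a)$. It is a quotient of a nonnegatively curved manifold by a closed group of isometries, so it is nonnegatively curved. If $\Gamma=SO(2)$ we have case 1.

Suppose that $\Gamma=\mathbb{Z}_p$. The group $\Delta_a$ acts freely and properly, and each orbit meets $\Sigma\times\{0\}$ once, transversally. So $N/\Delta_a$ is $\Sigma$ with a smooth complete metric $\hat h(t)$. The horizontal planes are orthogonal to $Y=a\partial_\theta+\partial_u$. They do not contain $\partial_u$, so their curvature is positive. By O'Neill's formula $\hat h(t)$ has positive curvature.

If $a=0$ then $\hat h(t)=h(t)$. If $a\neq0$ then $\Delta_a$ projects onto $SO(2)$, so $h(t)$ is rotationally symmetric. In that case $\partial_r$ is horizontal and orthogonal to $\partial_\theta$, and the horizontal part of $\partial_\theta$ has squared length
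\[
f^2-\frac{\langle\partial_\theta,Y\rangle^2}{|Y|^2}=\frac{f^2}{1+a^2f^2}.
\]
This gives the formula for $\hat h(t)$.
\end{proof}

\begin{remark}
On small balls the local deck transformations of $\exp_{P_i}$ are restrictions of powers of $\gamma_i$. So the local groups of \cite{CGL} are pieces of $G$, and our $a$ is the ratio $a/b$ of \cite[\S5.1]{CGL}. Only the local models (1i), (2ai) and (2bi) of \cite[\S4.5]{CGL} occur. Every group in Proposition \ref{split} does arise: divide the product of the cigar and a line by $(\theta,u)\mapsto(\theta+i^{-1},u+i^{-2})$, or by $(\theta,u)\mapsto(\theta+2\pi/p+a/i,u+1/i)$.
\end{remark}

\section{Collapsed dilations of a Type IIb singularity}

Let $(M^3,\bar g(t))$, $t\in[0,\infty)$, be a complete oriented solution to the RF with bounded curvature on compact time intervals, and suppose that $\sup t|Rm|=\infty$. We recall the dilations of \cite[\S16]{H3}. Given $T_i\to\infty$ and $\varepsilon_i\searrow0$, choose $(x_i,t_i)\in M\times[0,T_i]$ such that $K_i=|Rm|(x_i,t_i)$ satisfies
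\begin{equation}
t_i(T_i-t_i)K_i\geq(1-\varepsilon_i)\sup_{M\times[0,T_i]}t(T_i-t)|Rm|,\label{pick}
\end{equation}
and put $g_i(t)=K_i\,\bar g(t_i+t/K_i)$. The deduction of the next result from Theorem \ref{main} follows \cite[\S6]{CGL}.

\begin{theorem}
\label{cigar}If $\operatorname{diam}(M,g_i(0))\to\infty$ and $\operatorname{inj}_{g_i(0)}(x_i)\to0$, then $(M,g_i(t),x_i)$ is a collapsing ANSC sequence with $I=\mathbb{R}$, and its virtual limit is the cigar soliton.
\end{theorem}

\begin{proof}
Put $\alpha_i=t_iK_i$ and $\omega_i=(T_i-t_i)K_i$. By (\ref{pick}),
\[
\frac{\alpha_i\omega_i}{\alpha_i+\omega_i}\geq\frac{1-\varepsilon_i}{2}\sup_{M\times[0,T_i/2]}t|Rm|\to\infty,
\]
so $\alpha_i,\omega_i\to\infty$. Also by (\ref{pick}),
\begin{equation}
|Rm_i|(\cdot,t)\leq\frac{1}{1-\varepsilon_i}\cdot\frac{\alpha_i}{\alpha_i+t}\cdot\frac{\omega_i}{\omega_i-t}=1+o(1)\label{bound}
\end{equation}
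on all of $M$, uniformly on compact time intervals, while $|Rm_i|(x_i,0)=1$. Shi's derivative estimates give Definition \ref{hyp}(i), and every time is admissible.

Let $-\nu$ be the least eigenvalue of the curvature operator of $\bar g(t)$, normalized to have trace $R$. The Hamilton-Ivey estimate \cite[Theorem 4.1]{H4}, which holds for complete solutions of bounded curvature, gives $R\geq\nu(\ln(t\nu)-3)$ wherever $\nu>0$. For $g_i(t)$ this reads
\[
R_i\geq\nu_i\bigl(\ln((\alpha_i+t)\nu_i)-3\bigr).
\]
Since $R_i$ is bounded and $\alpha_i\to\infty$, Definition \ref{hyp}(ii) follows.

Theorem \ref{main} now gives a complete positively curved solution $h(t)$ on the plane for all $t\in\mathbb{R}$. By (\ref{bound}) it has $|Rm|\leq1$, with equality at the base point at time $0$. Hamilton \cite{H1} proved that a complete simply connected eternal solution with bounded positive curvature operator, whose scalar curvature attains its space-time maximum, is a steady gradient soliton. In dimension 2 such a solution is the cigar \cite[\S26]{H3}.
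\end{proof}

\end{document}
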